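\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{openproblem}{Open Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\A}{\mathscr{A}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Fixation of the Cluster-Cluster model in $\mathbb{Z}^d$ at high density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Cluster-Cluster model on $\Z^d$, a cluster $\Cl$ attempts random walk steps at rate $|\Cl|^{-\alpha}$, and a blocked attempt glues it to one of its obstacles. We start from i.i.d.\ particles of density $p$. For every $d\ge2$, every $\alpha>0$ and all $p$ close enough to $1$, we prove that the model fixates: each particle moves only finitely many times, although all clusters remain finite. In the same regime the lower growth exponent of a tagged cluster is exactly $1/\alpha$, whereas in dimension one the exponent is $1/(\alpha+2)$ for every $p<1$. For positive $\alpha$ and high density, this settles the fixation problem of Berger, Procaccia, Schmid and Sharon, and the lower bound in their growth problem. At every density we also prove a polynomial upper bound on the growth.
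\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}
Cluster-cluster aggregation was proposed by Meakin \cite{Meakin} and by Kolb, Botet and Jullien \cite{KBJ} as a model for the flocculation of colloids. Particles diffuse and stick together when they collide, and the resulting aggregates go on diffusing as rigid bodies. At positive concentration the aggregates are expected to obstruct one another until the system is arrested in a gel \cite{KH}.

The rigorous study of the lattice model was begun by Berger, Procaccia and Sharon \cite{BPS} in dimension one, and by Berger, Procaccia, Schmid and Sharon \cite{BPSS} in higher dimensions. In dimension one there is no arrest. Clusters must cross ever wider gaps in order to meet, and at every density $p<1$ their size at time $t$ is of order $t^{1/(\alpha+2)}$. For $d\ge2$, Open Problem 3 of \cite{BPSS} asks to show that the configuration in each finite box eventually stops changing. Open Problem 2 asks to show that the size is of order $t^{1/\alpha}$, as it would be if clusters did not have to travel at all. To our knowledge, neither fixation nor either half of the growth law was known for any $p<1$. We prove fixation and the lower bound for all $d\ge 2$ and $\alpha>0$, on an interval of densities $[p_0,1]$.

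\subsection{Definition of the Cluster-Cluster model}
A configuration consists of particles, at most one per site of $\Z^d$, and of bonds between neighbouring particles. A \emph{cluster} is a maximal set of particles connected by bonds, and we identify it with the set of sites it occupies. For a cluster $\Cl$ and a direction $e\in\{\pm e_1,\dots,\pm e_d\}$, an edge $\{y,y+e\}$ is \emph{blocking} if $y\in\Cl$ and $y+e$ belongs to another cluster. Let $w_e(\Cl)$ be the number of blocking edges.

\begin{definition}[\cite{BPSS}]\label{def:model}
In the Cluster-Cluster model $(\A_t)_{t\ge0}$, each cluster $\Cl$ \emph{rings} at rate $\lambda(\Cl)=|\Cl|^{-\alpha}$ and then picks a uniform direction $e$. If $w_e(\Cl)=0$, the cluster \emph{moves} to $\Cl+e$. Otherwise it stays in place, and one of the $w_e(\Cl)$ blocking edges, chosen uniformly, becomes a bond.
\end{definition}

We say that a move \emph{touches} the sites of $\Cl\cup(\Cl+e)$. Throughout, $d\ge2$, $\alpha>0$, and there are no bonds at time $0$. Unless stated otherwise, sites are initially occupied independently with probability $p$. We write $\Cl_0(t)$ for the cluster at time $t$ of the particle that starts at the origin. Statements about $\Cl_0(t)$ are conditional on the presence of this particle.

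\subsection{Main results}
Our first result is that the model fixates at high density.

\begin{theorem}\label{thm:fix}
For every $d\ge2$ and $\alpha>0$ there is $p_0=p_0(d,\alpha)<1$ such that the following holds for all $p\in[p_0,1]$. For every $A>0$ there is $C_A<\infty$ with
\[
 \BP(\text{some move touches the origin after time }t)\le C_At^{-A},\qquad t\ge1 .
\]
Almost surely, every particle moves finitely many times, and in every finite box the configuration of particles and bonds is eventually constant.
\end{theorem}

The second result shows that the diffusive cost, which is responsible for the exponent $1/(\alpha+2)$ in dimension one, is absent in this regime.

\begin{theorem}\label{thm:growth}
Let $d\ge2$, $\alpha>0$ and $p\in[p_0,1]$. There is $C<\infty$ such that
\[
 \BP\big(|\Cl_0(t)|\le\delta t^{1/\alpha}\big)\le C\delta\qquad\text{for all }t\ge1,\ \delta>0 .
\]
Moreover, almost surely,
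\[
 \liminf_{t\to\infty}\frac{\log|\Cl_0(t)|}{\log t}=\frac1\alpha .
\]
\end{theorem}

The proofs rely on an upper bound which holds at all densities. The marks and the finite-volume processes in its statement are defined in Section~\ref{sec:well}.

\begin{theorem}\label{thm:poly}
Let $d\ge2$, $\alpha>0$ and $\kappa_0=2+2(d+1)/\alpha$. For every initial set of particles, the finite-volume processes converge almost surely to a process with finite clusters which follows Definition~\ref{def:model}. It is the only such process driven by the marks. For every $A>0$, the probability that the cluster of a given particle has diameter larger than $t^{\kappa_0}$ at time $t\ge1$ is at most $C_At^{-A}$.
\end{theorem}

Let us explain the difficulty in Theorem~\ref{thm:fix}. However close $p<1$ is to one, there are arbitrarily large voids. A cluster that moves into a void leaves a crack behind it. The crack uncovers further vacancies, and these might allow larger clusters to move. We must exclude an endless chain reaction of this kind in a model that has no monotonicity.

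The main point is that the uncovered vacancies are almost useless. To exploit a small vacancy, a protrusion of another cluster has to fit into it. We show that the vacancy can be filled, retroactively from time $0$, at a small cost in probability. Hence a given rearrangement of the clusters is very unlikely to exploit many vacancies. Once clusters are large there are few rearrangements, so this holds for all of them at once. It follows that at any moment the clusters that are free to move can extend the crack only by a tiny fraction. The slowdown of large clusters then stops the process.

\subsection{Related work}
For $\alpha\ge0$, it is shown in \cite[Theorem 1]{BPSS} that clusters are finite at all times, without a bound on their size. For $p=1$, where nothing ever moves, the first statement of Theorem~\ref{thm:growth} is \cite[Corollary 3.1]{BPSS}. We deduce Theorem~\ref{thm:growth} from Theorem~\ref{thm:fix} by the Jensen argument used there. A sequel on cluster sizes is announced in \cite{BPSS}.

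Fixation is not a formal consequence of high density. In the Kob--Andersen lattice gases, for instance, rare groups of vacancies keep the whole system mobile at every density below one \cite{TBF}. For multi-particle DLA with exclusion, where there is a single immobile aggregate, Sidoravicius and Stauffer \cite{SS} proved linear growth at high density.

Three of our tools are standard in spirit. Comparing an event with its many local modifications is the principle behind Kesten's pattern theorem \cite{Kesten}. Sorting defects into sparse levels is a usual multi-scale device; see for example \cite{Gacs}. Lemma~\ref{lem:speed} is the usual bound on the speed of propagation in a particle system \cite{Liggett}. The modifications of the history in Lemma~\ref{lem:cascade} and Proposition~\ref{prop:rigid} are specific to this model.

\subsection{Open Problems}
We do not treat low densities or $\alpha\le0$, and we do not obtain the upper bound conjectured in \cite{BPSS}. In particular, the following parts of their problems remain open.

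\begin{openproblem}
Show that Theorem~\ref{thm:fix} holds for every $p>0$.
\end{openproblem}

\begin{openproblem}
Show that the limit inferior in Theorem~\ref{thm:growth} is a limit. This is open even for $p=1$.
\end{openproblem}

\subsection{Organization of the paper}
Section~\ref{sec:well} constructs the process and proves Theorem~\ref{thm:poly}. Section~\ref{sec:scales} sets up an induction on scales. Section~\ref{sec:rigid} shows that small vacancies cannot be exploited, and Section~\ref{sec:voids} uses this to carry out the induction step. Theorems~\ref{thm:fix} and~\ref{thm:growth} are proved in Section~\ref{sec:end}.

\section{Well-definedness and the polynomial upper bound}\label{sec:well}

\subsection{Conventions}
Distances and diameters refer to the supremum norm, and $Q(x,r)$ is the cube of radius $r$ around $x$. The words \emph{adjacent} and \emph{connected} refer to the nearest-neighbour graph, while \emph{$*$-connected} allows all steps of norm $1$. We write $\partial F$ for the set of sites of $F$ adjacent to $F^c$. Constants $c,C$ depend only on $d$ and $\alpha$, and we ignore integer parts.

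A quantity is \emph{negligible in $T$} if for every $A$ it is at most $C_AT^{-A}$, with $C_A$ depending only on $A,d,\alpha$. An event holds \emph{with high probability} (w.h.p.) if its complement has negligible probability. We use three standard facts.
\begin{itemize}
\item[(F1)] Every finite $F\subset\Z^d$ satisfies $|F|\le|\partial F|^2$, by the Loomis--Whitney inequality.
\item[(F2)] If $F$ is finite and both $F$ and $F^c$ are connected, then $\partial F$ is $*$-connected; see \cite{DP,Timar}, and \cite[Proposition 4.1]{Mourrat} for this form.
\item[(F3)] Consider an increasing pure jump process, started at $0$, with jumps at most $b$. The probability that it reaches $z$ while its compensator is at most $\mu$ is at most $\exp((2\mu-z)/b)$. This follows from the exponential supermartingale.
\end{itemize}

Each site carries an independent rate one Poisson process of \emph{marks}. A mark consists of a uniform direction and two uniform variables on $[0,1]$. The \emph{anchor} of a cluster is its lexicographically smallest site. A mark at the anchor of $\Cl$ makes $\Cl$ ring if its first variable is at most $\lambda(\Cl)$, and its second variable then selects the blocking edge. A process is \emph{driven by the marks} if it is adapted and c\`adl\`ag, has finite clusters, and evolves through these rings.

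For finite $\Lambda\subset\Z^d$, the finite-volume process $\A^\Lambda$ is obtained by suppressing the rings of all clusters not contained in $\Lambda$. It is a finite Markov chain. Its \emph{history} on $[0,T]$ consists of the initial configuration in and next to $\Lambda$, and of the list of rings with their times and outcomes. A history has density
\begin{equation}\label{eq:density}
 \BP(\text{initial configuration})\prod_{\text{moves}}\frac{\lambda(\Cl)}{2d}\prod_{\text{bonds}}\frac{\lambda(\Cl)}{2d\,w_e(\Cl)}\ \exp\Big(-\int_0^T\sum_{\Cl\subset\Lambda}\lambda(\Cl)\,dt\Big),
\end{equation}
where in the two products $\Cl$ is the cluster that rings and $e$ is its direction.

\subsection{Diameters of clusters}
In this subsection the initial set of particles and the finite set $\Lambda$ are arbitrary. Fix $S\ge2$, put $k=S^{2/\alpha}$, and call a cluster \emph{heavy} if it has more than $k$ particles. Every cluster has a \emph{root}: a single particle is its own root, and when a bond is created, the cluster that did not ring passes on its root.

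Fix a particle $y$ and a time $t\le S$. Let $H(s)$, $s\le t$, be the cluster at time $s$ of the particle which is the root of the cluster of $y$ at time $t$. All rings of $H$ up to time $t$ are moves. Let $\sigma$ be the time of the last one, or $\sigma=0$ if there is none. If $y\notin H(\sigma)$, then $y$ joined $H$ at a time $t_1>\sigma$, when a cluster $\Cl_1\ni y$ rang and created a bond to a particle $y_1\in H(t_1-)$. Repeat this with $y_1$ in place of $y$, until a particle of $H(\sigma)$ is reached. We obtain clusters $\Cl_1,\Cl_2,\dots$ and times $t_1>t_2>\cdots$, which form the \emph{cascade} of $y$ at time $t$.

Step $i$ of the cascade is \emph{long} if both $\Cl_i$ and $H(t_i-)$ are heavy. Apart from the long steps, at most one $\Cl_i$ is heavy. Let $E_m(y,t)$ be the event that the cascade has at least $m$ long steps.

\begin{lemma}\label{lem:cascade}
For the process $\A^\Lambda$ we have $\BP(E_m(y,t))\le(3/S)^m$.
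\end{lemma}

\begin{proof}
Take a history on $[0,t]$ in $E_m(y,t)$, and let $i$ be the index of the $m$-th long step. Delete the ring at time $t_i$ and keep all other events. Since $H$ does not ring during $[t_i,t]$, the later events that involve $H$ are bonds created towards it by other clusters. They remain possible, with the same ringing cluster and the same number of blocking edges. We thus get a history in which, from time $t_i$ on, $H$ is replaced by two heavy clusters that never ring. One of them grows out of $\Cl_i$ and absorbs $\Cl_{i-1},\dots,\Cl_1$. Hence the new history lies in $E_{m-1}(y,t)$.

By \eqref{eq:density} and $tk^{-\alpha}\le1/S$, the old density is at most $\exp(2/S)\lambda(\Cl_i)/(2d\,w_e(\Cl_i))$ times the new one. The new history and the time $t_i$ determine $\Cl_i$: it is the cluster at time $t_i$ of the final root of $y$. Summing over the deleted bond and integrating over $t_i$, we get
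\[
 \BP(E_m(y,t))\le\exp(2/S)\,tk^{-\alpha}\,\BP(E_{m-1}(y,t))\le\frac3S\,\BP(E_{m-1}(y,t)).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:diam}
For the process $\A^\Lambda$ and any site $x$, the probability that at some time $t\le T$ the site $x$ lies in a cluster of diameter larger than $T^{\kappa_0}$ is negligible in $T$.
\end{proposition}

\begin{proof}
Let $S\ge T$, $B_S=Q(x,S^{2\kappa_0})$ and $a=\sqrt{\log S}$. Outside an event that is negligible in $S$, the following hold on $[0,T]$.
\begin{enumerate}
\item The cluster of each particle from $B_S$ rings at most $2S$ times, and at most $a$ times while it is heavy.
\item The cascade of each particle from $B_S$ has at most $a$ long steps, both at time $T$ and just before each ring of its cluster.
\item There is no time-ordered sequence of $Ck^dS$ marks in $Q(x,2S^{2\kappa_0})$ in which consecutive marks are within distance $2k+1$.
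\end{enumerate}
Indeed, (1) is a Poisson bound. By Lemma~\ref{lem:cascade}, and since rates are at most one, (2) fails with probability at most $|B_S|(1+T)(3/S)^a$. For (3), the expected number of such sequences of length $m$ is at most $C|B_S|(Ck^dT)^m/m!$.

Consider the clusters, observed at time $T$ or just before one of their rings, whose particles all started in $B_S$ and have each taken part in at most $i$ rings of heavy clusters. Let $\Delta_i$ be the maximum of $k$ and their diameters, and put $\Delta_{-1}=k$. In such a cluster, $H(\sigma)$ has diameter at most $\Delta_{i-1}$, and every particle is joined to $H(\sigma)$ by its cascade. A cascade contains at most $a+1$ heavy clusters, each of diameter at most $\Delta_{i-1}$. Its other clusters form at most $a+2$ runs. By (3) each run has fewer than $Ck^dS$ members, because $H$ does not move after time $\sigma$. Therefore $\Delta_i\le Ca(\Delta_{i-1}+k^{d+1}S)$, and for large $S$,
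\[
 \Delta_a\le(Ca)^{a+2}k^{d+1}S\le S^{\kappa_0}.
\]

W.h.p., (1)--(3) hold for all $S=2^jT$, $j\ge0$. Take a particle that visits $x$ by time $T$, and consider its cluster at time $T$. Let $S=2^jT$ be minimal such that all particles of this cluster started in $B_S$. Its diameter is at most $S^{\kappa_0}$, so they all started within distance $S^{\kappa_0}+4S\le(S/2)^{2\kappa_0}$ of $x$. This forces $j=0$.
\end{proof}

\subsection{Locality}
Put $\kappa_1=(d+2)\kappa_0$.

\begin{lemma}\label{lem:speed}
Let $L\ge T^{\kappa_1}$. Consider two processes driven by the marks which agree in $Q(x,2L)$ at time $0$, and in which rings may be suppressed only for clusters not contained in $Q(x,2L)$. Assume that the first satisfies the conclusion of Proposition~\ref{prop:diam}. Then they agree on $Q(x,L)\times[0,T]$, outside an event that is negligible in $L$.
\end{lemma}

\begin{proof}
Increasing $T$, we may assume $L=T^{\kappa_1}$. Let $D=T^{\kappa_0}$, and stop when a cluster of the first process of diameter larger than $D$ meets $Q(x,2L)$. W.h.p.\ this does not happen by time $T$.

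Call a site infected from the first time at which its occupation or its bonds differ in the two processes. If $y\in Q(x,2L-D-3)$ becomes infected, then some site within distance $D+3$ of $y$ was infected earlier. Moreover, a cluster at or next to $y$ rings at that moment in one of the processes, which happens at rate at most $C$. Thus an infection in $Q(x,L)$ yields a sequence of $m=L/(D+3)-1$ sites, with steps at most $D+3$, that become infected in order. This has probability at most $(2L+1)^d(CD^dT)^m/m!$. The bound is negligible, since $m\ge cD^{d+1}$ and $D\ge T^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemma~\ref{lem:speed} and Borel--Cantelli, on each bounded space-time region the processes $\A^{Q(0,m)}$ coincide for all large $m$. Their limit $\A$ satisfies the conclusion of Proposition~\ref{prop:diam}. Hence it has finite clusters and follows Definition~\ref{def:model}. Uniqueness follows from Lemma~\ref{lem:speed} as $L\to\infty$. W.h.p.\ a given particle moves at most $2t$ times by time $t$, so the last statement follows by a union bound over its position.
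\end{proof}

We also record that small clusters disappear where nothing moves. Put $\theta=(\alpha+\frac14)^{-1}$.

\begin{lemma}\label{lem:age}
Consider a process driven by the marks in which no ring of a cluster contained in $Q(x,t^\theta)$ is suppressed. The probability that no move touches $Q(x,t^\theta)$ during $(t/2,t]$, and that $x$ lies at time $t$ in a cluster with fewer than $t^\theta$ particles, is negligible in $t$.
\end{lemma}

\begin{proof}
Count the clusters contained in $Q(x,t^\theta)$ that have fewer than $t^\theta$ particles. As long as no move touches the cube, the count cannot increase, and every ring of a counted cluster decreases it. So the probability is at most $Ct^{d\theta}\exp(-t^{1-\alpha\theta}/2)$, and $\alpha\theta<1$.
\end{proof}

\section{The multi-scale construction}\label{sec:scales}

\subsection{Good sites}
From now on $p\ge1/2$. Define, in this order,
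\begin{gather*}
 \kappa_2=(2d^2+6d+1)\kappa_1,\qquad \kappa_3=5(\alpha+4)\kappa_2,\qquad \nu=4(d+1)(4d+10),\\
 \gamma=\lceil2d\kappa_3(\nu+d+1)/\theta\rceil,\qquad J=4\gamma .
\end{gather*}
Let $T_0$ be large, depending only on $d$ and $\alpha$. Until $T_0$ is fixed in Section~\ref{sec:end}, no constant depends on it or on $p$. Set
\[
 T_n=T_0^{\gamma^n},\quad \rho_n=T_n^{\theta/(2d)},\quad L_n=T_n^{\kappa_1},\quad R_n=T_n^{\kappa_3},\quad \ell=\log^2T_0,\quad \ell_*=(2\ell+1)^d .
\]
Thus $\ell_*\ll\rho_n\ll T_n\ll L_n\ll R_n$ and $R_n^{\nu+d+1}\le\rho_{n+1}$. A cluster with at least $T_n^\theta$ particles has diameter at least $\rho_n$.

The cube $Q(x,\ell)$ is \emph{pinned} if, for any two adjacent parallel lattice lines of the cube, some cluster at time $T_0$ meets both. For a site $y$, let
\[
 \chi_y(t)=\sum\frac1{w_e(\Cl)},
\]
where the sum is over the rings up to time $t$ that create a bond and whose cluster $\Cl$ contains the site $y$ when it rings. This quantity will control the cost of inserting a particle next to $y$.

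\begin{definition}
A site $x$ is \emph{$0$-good} if it is initially occupied, no move touches it up to time $T_0$, its cluster at time $T_0$ has at least $T_0^\theta$ particles, and $Q(x,\ell)$ is pinned. A site that is not $n$-good is \emph{$n$-bad}. A site $x$ is \emph{$(n+1)$-good} if the following hold.
\begin{itemize}
\item[(G1)] The $n$-bad sites of $Q(x,3L_{n+1})$ can be covered by $J$ cubes of radius $30L_n$.
\item[(G2)] At time $T_{n+1}$, the site $x$ is vacant or its cluster has at least $T_{n+1}^\theta$ particles.
\item[(G3)] No move touches $x$ during $(R_n,T_{n+1}]$, and $\chi_x(T_{n+1})\le3R_n$.
\item[(G4)] If $Q(x,R_n)$ contains no $n$-bad site, then no move touches $x$ during $(T_n,T_{n+1}]$, and $\chi_x(T_{n+1})\le\chi_x(T_n)+1$.
\end{itemize}
\end{definition}

The set of $n$-bad sites is determined at time $T_n$. The main work is the following induction step.

\begin{proposition}\label{prop:step}
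The probability that $x$ satisfies \textup{(G1)} and is $(n+1)$-bad is negligible in $T_n$.
\end{proposition}

Until the end of Section~\ref{sec:voids} we fix $n$ and $x$. We write $T,\rho,L,R$ for $T_n,\rho_n,L_n,R_n$, and put
\[
 h=\log T,\qquad u=h^{1/4},\qquad \eta=h^{-4d-9},\qquad B=Q(x,2L_{n+1}),\qquad B'=Q(x,\tfrac52L_{n+1}).
\]
Let $Z_0$ be the set of $n$-bad sites of $Q(x,3L_{n+1})$, and let $Z$ be the set of sites within distance $2L$ of $Z_0$. Under (G1) we have $|Z|\le L^{d+1}$.

\subsection{Sparsity of the defects}
Let $M$ be the set of sites that are initially vacant or are touched by a move up to time $T$. The sites touched by one move lie in a single connected component of $M$. A site $y$ is \emph{sound} if $Q(y,\ell)$ is pinned and disjoint from $M$.

\begin{definition}
A component $I$ of $M$ is \emph{cheap} if $|I|\le u$, no move touches $I$ during $(u,T]$, and $\chi_y(T)\le u$ for every $y$ in or adjacent to $I$.
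\end{definition}

\begin{lemma}\label{lem:sparse}
Assume \textup{(G1)}. Let $\Sigma\subset B'\cup Z$ be a set whose $*$-components all have diameter at least $\rho$.
\begin{enumerate}
\item[(a)] A component of $M$ that meets $B'$ has at most $\rho$ sites, or lies within distance $L$ of $Z_0$.
\item[(b)] At most $|\Sigma|/T_0$ sites of $\Sigma\setminus Z$ are not sound.
\item[(c)] The components of $M$ that meet $\Sigma\cap B'$ have total size at most $|Z|+|\Sigma|$. Those among them that are not cheap have total size at most $|Z|+\eta|\Sigma|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i<n$, consider the sites that are $i$-bad and $(i+1)$-good. Let $D_i$ and $D_i^+$ be their neighbourhoods of radius $R_i$ and $2R_i$. Let $D_n$ be the neighbourhood of radius $\rho$ of the $n$-bad sites. By (G1) at level $i+1$, any cube of radius $L_{i+1}$ contains at most $CR_i^d$ sites of $D_i^+$. A finite set $\Sigma'$ whose $*$-components have diameter at least $\rho_{i+1}$ is covered by $C|\Sigma'|/\rho_{i+1}$ cubes of radius $\rho_{i+1}$. Hence
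\begin{equation}\label{eq:sparse}
 \big|\{z\in D_i^+:\dist(z,\Sigma')\le\rho_{i+1}\}\big|\le R_i^{-\nu}|\Sigma'|,\qquad i<n .
\end{equation}

Let $0\le i\le n$ and $z\notin D_i\cup\dots\cup D_n$. Then $z$ is $n$-good, and for $i\le j<n$ there is no $j$-bad site within distance $R_j$ of $z$. Indeed, such a site would either remain bad up to level $n$ or turn good at an intermediate level. So (G4) applies to $z$ at all these levels. For $i=0$ this shows that $z\notin M$ and that $Q(z,\ell)$ is pinned. For $i\ge1$, together with (G3), it shows that
\begin{equation}\label{eq:quiet}
 \text{no move touches $z$ during $(R_{i-1},T]$,\quad and}\quad\chi_z(T)\le3R_{i-1}+n .
\end{equation}
By the case $i=0$, every site of $B'$ that is not sound lies in $Z$ or in some $D_j^+$ with $j<n$. Now (b) follows from \eqref{eq:sparse}.

Let $I$ be a component of $M$ that meets $B'$. Its \emph{level} is the largest $i$ such that $D_i$ meets $I$ or is adjacent to it. Then $I\subset D_0\cup\dots\cup D_i$. By \eqref{eq:sparse}, the set $D_0\cup\dots\cup D_{i-1}$ contains no connected set of diameter $\rho_i$. So every site of $I$ is within distance $\rho_i+2$ of $D_i$.

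If $i=n$, then $I$ lies within distance $L$ of the $n$-bad sites. Since $I$ is connected and $|Z|\ll L_{n+1}$, it lies within distance $L$ of $Z_0$, and hence in $Z$. If $i<n$, then $I\subset D_i^+$, so $|I|\le R_i^{d+1}\le\rho_{i+1}$. This proves (a). By \eqref{eq:sparse}, the components of level $i<n$ that meet $\Sigma$ have total size at most $R_i^{-\nu}|\Sigma|$. They are cheap when $R_i^{d+1}\le u$, by \eqref{eq:quiet} with $i+1$ in place of $i$ and because $n\le\log h$. The sum of $R_i^{-\nu}$ over the remaining levels is at most $2u^{-\nu/(d+1)}\le\eta$. This proves (c).
\end{proof}

\section{Rigidity of small vacancies}\label{sec:rigid}

In this section all clusters are taken at time $T$. A \emph{gap} is a maximal run of vacant sites of the form $\{y+e_1,\dots,y+je_1\}$. The particle at $y$ is its \emph{host}. By ergodicity, almost surely every vacant site lies in a gap.

\begin{definition}
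A \emph{plan} is a function $\xi$ from a cofinite subset of $\Z^d$ to $\Z^d$ which vanishes at all but finitely many sites. It \emph{fits} if
\begin{itemize}
\item every cluster meets the domain of $\xi$;
\item $\xi$ takes a single value on each cluster together with the gaps it hosts;
\item translating each cluster by this value creates no overlap of particles.
\end{itemize}
In this case, translate each gap along with its host. A gap is \emph{invaded} if its translate contains a translated particle.
\end{definition}

\begin{proposition}\label{prop:rigid}
There is $K=\exp(Cu^3)$ such that for every deterministic plan $\xi$ and every integer $s\ge1$,
\[
 \BP(\xi\text{ fits, and at least $Ks$ cheap components contain an invaded gap})\le 2^{-s}.
\]
\end{proposition}

\begin{proof}
The event is determined in a random finite region. By Theorem~\ref{thm:poly} and Fatou's lemma it suffices to consider $\A^\Lambda$, counting only components contained in $\Lambda$. Call the resulting event $E$.

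Consider families $\mathcal I=\{(I_j,g_j):1\le j\le s\}$, where the $I_j\subset\Lambda$ are disjoint connected sets with at most $u$ sites, and $g_j\subset I_j$ is a segment. Let $E_{\mathcal I}$ be the event that $\xi$ fits, each $I_j$ is a cheap component, and each $g_j$ is an invaded gap. Let $F_{\mathcal I}$ be the event that $\xi$ takes exactly one value on each cluster, and that the set $O$ of sites whose particles are involved in an overlap after translation satisfies $|O|\le2su$ and meets every $g_j$. We claim that
\begin{equation}\label{eq:surgery}
 \BP(E_{\mathcal I})\le\exp(Csu^3)\,\BP(F_{\mathcal I}).
\end{equation}

\medskip\noindent\textbf{Step 1: filling the gaps.}
Let $\omega\in E_{\mathcal I}$ be a history on $[0,T]$. No particle enters or leaves $I_j$, and the sites adjacent to $I_j$ carry particles that never move. Define $\bar\omega$ by erasing all moves in the sets $I_j$, and starting the particles of these sets at their positions at time $T$. All other moves are kept. Each bond is created at the same time, between the same two particles and from the same side.

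This is a valid history. Two bonded particles are adjacent at time $T$, with the same relative position as when the bond was created. The remaining moves touch only sites whose occupation is unchanged.

Next define $\omega'$ from $\bar\omega$ by adding a particle at time $0$ on every site of every $g_j$. The particles added on $g_j$ ring in direction $-e_1$ at increasing times in $[0,1]$, beginning with the one next to the host. So they attach to the host one after the other. The host does not move in $\bar\omega$, so $\omega'$ is a valid history. At time $T$ it agrees with $\omega$, except that each $g_j$ is filled and belongs to the cluster of its host. After translation by $\xi$, every overlap involves an added particle, and each $g_j$ takes part in one. Since the original particles do not overlap each other, $|O|\le2su$. Thus $\omega'\in F_{\mathcal I}$.

\medskip\noindent\textbf{Step 2: comparing the densities.}
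We go through the factors in \eqref{eq:density}. As $p\ge1/2$, the initial configuration of $\omega'$ is at least as likely as that of $\omega$. The moves that are kept have the same factors. Adding particles to a cluster lowers its rate, and each added particle is alone for at most one unit of time. So the exponential factor of $\omega$ is at most $\exp(su)$ times that of $\omega'$.

Consider a bond of $\omega$, created by a cluster $\Cl$ with $w$ blocking edges. Let $m$ be the number of sets $I_j$ which meet $\Cl$ or are adjacent to it at that time. In $\omega'$ the ringing cluster has at most $|\Cl|+um$ particles. It has at most $w+2um$ blocking edges, since a new blocking edge has an endpoint in one of these $m$ sets. As $w\le|\Cl|$, the ratio of the two factors is at most
\[
 (1+2um/w)^{1+\alpha}\le\exp(Cum/w).
\]
The sum of $m/w$ over all bonds is at most $\sum_j\sum_y\chi_y(T)$, where $y$ runs over the sites in or adjacent to $I_j$. By cheapness this is at most $Csu^2$. The bonds of $\omega$ therefore contribute a ratio of at most $\exp(Csu^3)$.

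It remains to account for the erased and the added events. The history $\omega$ is determined by $\bar\omega$ and the erased moves. An erased move in $I_j$ is specified by a time in $[0,u]$, one of at most $u$ particles and a direction, and it has a factor at most $1/(2d)$. Integrating over all lists of erased moves gives at most $\exp(su^2)$. Integrating the factors of the added bonds over their times gives at least $((2d)^uu!)^{-s}$. Finally, $\omega'$ and $\mathcal I$ determine $\bar\omega$ and these times. This proves \eqref{eq:surgery}.

\medskip\noindent\textbf{Step 3: counting the families.}
A history in $E$ belongs to at least $\binom{Ks}{s}\ge K^s$ of the events $E_{\mathcal I}$. Any history belongs to at most $2^{2su}(C^uu^2)^s$ of the events $F_{\mathcal I}$. Indeed, to specify $\mathcal I$ we may choose $s$ sites of $O$, a connected set $I_j$ through each, and a segment in each $I_j$. Summing \eqref{eq:surgery} over $\mathcal I$ gives $K^s\,\BP(E)\le\exp(C'su^3)$. Take $K=2\exp(C'u^3)$.
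\end{proof}

We now take a union bound over plans. Tile $\Z^d$ by cubes of side $\rho$, and let $C_1$ be a large constant, determined in the proof of Lemma~\ref{lem:broken}(d). For an integer $W\ge L^{d+2}$, let $\Xi_W$ be the set of plans with the following properties.
\begin{itemize}
\item The domain is obtained by removing at most $C_1W/\rho$ tiles contained in $Q(x,3L_{n+1})$, and putting back at most $C_1W/\rho$ of their sites.
\item The plan is constant on each component of the complement of these tiles, and its values lie in $Q(0,5L_{n+1})$.
\end{itemize}
Call the history up to time $T$ \emph{rigid} if, for every $W\ge L^{d+2}$ and every $\xi\in\Xi_W$ that fits, the invaded gaps in cheap components have total size at most $\eta W$.

\begin{corollary}\label{cor:rigid}
With high probability, the history up to time $T$ is rigid.
\end{corollary}

\begin{proof}
The complement of the removed tiles has at most $CW/\rho$ components, so $|\Xi_W|\le\exp(CWh/\rho)$. Apply Proposition~\ref{prop:rigid} with $s=Wh^2/\rho$, and sum over $\xi$ and $W$. Since $K=\exp(Ch^{3/4})$ while $\rho$ is a power of $T$, we have $uKs\le\eta W$.
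\end{proof}

\section{Large voids die out}\label{sec:voids}

In this section we prove Proposition~\ref{prop:step}. We condition on the history up to time $T$, and assume that it is rigid and satisfies (G1). After time $T$ we allow only the clusters contained in $B$ to ring, and we call them \emph{mobile}. We work with this modified process until the last paragraph of the section. A particle in an immobile cluster stays in an immobile cluster.

\subsection{Broken sites}
A \emph{shift} in direction $e$ translates by $e$ some collection of mobile clusters, each of which has $w_e=0$. In this subsection we consider the moves during $(T,t]$, each viewed as a shift, possibly followed by one hypothetical shift.

We label particles by their positions at time $T$. The \emph{label set} of a shift consists of the labels of the translated particles, and of the gaps which they host at time $T$. Let $X(y)$ be the sum of the directions of the shifts whose label set contains $y$. So the particle with label $y$ is now at $y+X(y)$. A gap $g$ is invaded if $g+X(g)$ now contains a particle. Let $V$ be the total size of the invaded gaps.

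A site $y$ is \emph{broken} if $Q(y,\ell)$ meets both the label set of some shift and its complement. Let $\Sigma$ be the union of $Z$ and the broken sites. A \emph{pit} is a connected component of the set of sites that are vacant at time $T$. A \emph{contact} is a pair of adjacent particles in different clusters. It is \emph{fresh} if neither particle has moved since time $T$. A shift in direction $e$ \emph{opens} the contact between the particles at $z-e$ and $z$ if it translates the second and not the first. Let $\Gamma$ be the total number of fresh contacts opened so far.

\begin{lemma}\label{lem:broken}
The following hold.
\begin{enumerate}
\item[(a)] All broken sites lie in $B'$, and every $*$-component of $\Sigma$ has diameter at least $\rho$.
\item[(b)] If a pit $P$ contains no broken site, then $X$ is constant on $P$ and its neighbours, and $P+X(P)$ is vacant.
\item[(c)] $|\Sigma|\le2\ell_*\Gamma+2|Z|$.
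\item[(d)] $V\le3\eta W$ for every integer $W\ge\max(|\Sigma|,L^{d+2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Translated particles have labels in $B$, and their gaps have at most $L^{d+1}$ sites by Lemma~\ref{lem:sparse}(a). This gives the first claim.

The components of $Z$ have diameter at least $\rho$. So let $y\notin Z$ be broken by a shift with label set $A$. By Lemma~\ref{lem:sparse}(a), each site of $Q(y,\ell)$ is occupied at time $T$ or has its host within distance $\rho$. In both cases the particle sits at an $n$-good site, so its cluster has diameter at least $\rho$. Hence $Q(y,\ell)$ meets connected sets $U\subset A$ and $U'\subset A^c$, both of diameter at least $\rho$.

Let $F$ be the component of $A$ containing $U$, and let $G$ be the component of $F^c$ containing $U'$. Both $G$ and $G^c$ are connected, and one of them is finite. By (F2), the boundary of the finite one is $*$-connected, and its diameter is at least $\rho$. Every edge between $G$ and $G^c$ joins $A$ to $A^c$, so this boundary is broken. Some such edge lies in $Q(y,\ell)$. The sites $y'$ for which $Q(y',\ell)$ contains this edge form a box of broken sites, which joins $y$ to the boundary.

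(b) Each label set contains all or none of $P$ and its neighbours. Thus the particles which surround $P$ move rigidly. By induction over the shifts, no particle enters the region which they surround.

(c) Let $y$ be a sound broken site, and consider the first shift that breaks it. Let $e$ be its direction. The particles of $Q(y,\ell)$ have not moved before, since otherwise they would all belong to one cluster. The cube is full and pinned, so some line of the cube in direction $e$ contains both translated and untranslated particles. As the shift creates no overlap, it opens a fresh contact on this line. So there are at most $\ell_*\Gamma$ sound broken sites. By (a) and Lemma~\ref{lem:sparse}(b), $|\Sigma|\le\ell_*\Gamma+|Z|+|\Sigma|/T_0$.

(d) By (a), at most $CW/\rho$ tiles contain a broken site. The function $X$ is constant on each component of their complement. A cluster at time $T$ that is contained in these tiles meets $Z$ or has at least $T^\theta=\rho^{2d}$ particles. So there are at most $|Z|+CW/\rho\le C'W/\rho$ such clusters. Restrict $X$ to the complement of the tiles, together with one site of each such cluster. For $C_1$ large this is a plan in $\Xi_W$, and it fits. By rigidity, the invaded gaps in cheap components have total size at most $\eta W$.

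By (b), every invaded gap lies in a component of $M$ that contains a broken site. By Lemma~\ref{lem:sparse}(c), the remaining invaded gaps have total size at most $|Z|+\eta|\Sigma|\le2\eta W$.
\end{proof}

Put $\Gamma_*=L^{d+2}$ and $b_*=h^{-2d-8}\Gamma_*$. Note that $\ell_*\le Ch^{2d}$.

\begin{lemma}\label{lem:few}
Suppose that $\Gamma\le\Gamma_*$ at time $t$. Then for each $e$, the shift of all mobile clusters with $w_e=0$ opens at most $b_*$ contacts.
\end{lemma}

\begin{proof}
The map $\phi(y)=y+X(y)$ is injective on the union of the labels of the particles and the gaps that are not invaded. Indeed, if the translates of two gaps overlap, then one of them contains the current position of the host of the other, and so is invaded. Since $\phi$ is the identity outside a finite set, the image of this union misses exactly $V$ sites.

Let $b$ be the number of contacts opened by the shift, and let $V^-$ and $V^+$ be the values of $V$ before and after it. Take an opened contact $(z-e,z)$. The site $z$ is vacant after the shift. So it is one of the $V^+$ missed sites, or it is the image of a site $y$ of a gap. In the second case the image of $y$ before the shift was $z$ or $z-e$. Both were occupied, so the gap of $y$ was invaded before the shift. Thus $b\le V^++V^-$.

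By Lemma~\ref{lem:broken}(c) we may use $W=3\ell_*(\Gamma_*+b)$ in part (d), both before and after the shift. This gives $b\le18\eta\ell_*(\Gamma_*+b)\le Ch^{-2d-9}(\Gamma_*+b)$, and the claim follows.
\end{proof}

A contact that would be opened by the move of a single cluster in direction $e$ is also opened by the shift in Lemma~\ref{lem:few}, because the cluster behind it is blocked.

\subsection{The crack stops growing}
From now on we consider only actual moves.

\begin{proposition}\label{prop:crack}
With high probability, $\Gamma\le\Gamma_*$ at all times.
\end{proposition}

By Lemma~\ref{lem:few}, the clusters with at least $k$ particles increase $\Gamma$ at rate at most $k^{-\alpha}b_*$. We would like to say that smaller clusters disappear by about time $k^\alpha$. However, a small cluster could survive by spending its rings on even smaller ones that float in a void. We will see that this happens only to clusters with relatively few fresh contacts, and we write these contacts off.

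\begin{proof}
Divide the time after $T$ into consecutive stages $j=0,1,\dots,\log_2|B|$, where stage $j$ lasts for a time $2^{j\alpha}h^{2d+4}$. There are at most $Ch$ stages. As a matter of bookkeeping, some contacts will be \emph{discarded}. A contact is \emph{live} if it is fresh and has not been discarded. The set of live contacts only decreases.

\medskip\noindent\textbf{Step 1: the discarding rule.}
Let $Y$ be the set of particles whose label is broken, or is adjacent to a pit that contains a broken site. All contacts of a particle outside $Y$ are fresh. To see this, let $y$ be its label and $e$ a direction. If $y+e$ is vacant at time $T$, then the site next to the particle in direction $e$ is still vacant, by Lemma~\ref{lem:broken}(b). Otherwise the particles $y$ and $y+e$ have made the same moves. So they are still adjacent, and they have either never moved or belong to the same cluster.

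Let $Y'$ consist of $Y$ and the particles of all discarded contacts. Then a cluster $\Cl$ has at most $2d|\Cl\cap Y'|$ contacts that are not live. Put $\beta=h^{-2d-2}$. During stage $j$ we apply the following rule whenever possible:
\begin{quote}
If a mobile cluster $\Cl$ with $|\Cl|<2^{j+1}$ has at least one and at most $\beta|\Cl\cap Y'|$ live contacts, discard all of them.
\end{quote}
Say that stage $j$ \emph{fails} if, at its end, some mobile cluster with fewer than $2^{j+1}$ particles has a live contact. We stop when a stage fails or when $\Gamma$ exceeds $\Gamma_*$. Before stopping,
\begin{equation}\label{eq:invariant}
 \text{during stage $j$, every mobile cluster with a live contact has at least $2^j$ particles.}
\end{equation}

\medskip\noindent\textbf{Step 2: stages do not fail.}
During stage $j$, let $\Cl$ be a mobile cluster with $|\Cl|<2^{j+1}$ and a live contact. By the rule, at least a fraction $c\beta$ of its contacts are live. So it creates a bond along a live contact at rate at least $c\beta2^{-j\alpha}$. By \eqref{eq:invariant}, the merged cluster is immobile or has at least $2^{j+1}$ particles. If the stage fails, then some particle has been in a cluster like $\Cl$ throughout the stage. This has probability at most $|B|\exp(-ch^2)$, which is negligible.

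\medskip\noindent\textbf{Step 3: few contacts are discarded.}
Suppose that the rule is applied to $\Cl$ in stage $j$. To regain a live contact, $\Cl$ must merge with a cluster that has one. By \eqref{eq:invariant}, it is then immobile or has at least $2^{j+1}$ particles. So in each stage the rule is applied at most once to the cluster of a given particle.

Before stopping, $|Y|\le Ch^{2d}\Gamma_*$ by Lemmas~\ref{lem:sparse}(c) and~\ref{lem:broken}(c). The total number $N$ of discarded contacts therefore satisfies
\[
 N\le Ch\beta\,(Ch^{2d}\Gamma_*+2N),
\]
and so $N\le\Gamma_*/2$.

\medskip\noindent\textbf{Step 4: few live contacts are opened.}
A fresh contact is opened at most once. So $\Gamma\le N+\Gamma'$, where $\Gamma'$ counts the live contacts opened. Up to stopping, Lemma~\ref{lem:few} and \eqref{eq:invariant} show that $\Gamma'$ has jumps at most $b_*$ and compensator at most
\[
 \sum_j2^{j\alpha}h^{2d+4}\cdot2^{-j\alpha}b_*\le Ch^{-3}\Gamma_* .
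\]
By (F3), it reaches $\Gamma_*/2$ with probability at most $\exp(-ch^{2d+8})$. So w.h.p.\ we complete all stages without stopping. After that no mobile cluster has a live contact, and $\Gamma'$ stays constant.
\end{proof}

\subsection{Proof of the induction step}
Let $\Omega_t$ be the set of sites within distance $\ell$ of $Z$ or of a site touched by a move during $(T,t]$.

\begin{lemma}\label{lem:block}
Let $\Cl$ be a mobile cluster at time $t\ge T$ which is not contained in $\Omega_t$. Then for every direction $e$,
\[
 w_e(\Cl)\ge\frac{|\Cl|^{1/2}}{4\ell_*}-2|\Cl\cap\Omega_t| .
\]
\end{lemma}

\begin{proof}
The cluster contains an untouched $n$-good site, so its diameter is at least $\rho$. Let $F$ be the union of $\Cl$ and the finite components of its complement. By (F1) and (F2), the set $\partial F\subset\Cl$ is $*$-connected and has at least $|\Cl|^{1/2}$ sites. Call $y\in\partial F$ regular if it is sound and not in $\Omega_t$. By Lemma~\ref{lem:sparse}(b), at most $m=|\partial F|/T_0+|\Cl\cap\Omega_t|$ sites of $\partial F$ are not regular.

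If $y$ is regular, then $Q(y,\ell)$ contains an edge parallel to $e$ between $F$ and $F^c$. Otherwise the cube would contain two adjacent lines, one in $\partial F$ and one in $F^c$, although it is pinned and untouched. So there are at least $(|\partial F|-m)/\ell_*$ such edges. As $F$ is finite, half of them have the form $\{y,y+e\}$ with $y\in\partial F$. These are blocking whenever $y$ is regular. Hence $w_e(\Cl)\ge|\partial F|/(2\ell_*)-2m$, which gives the claim because $\ell_*\ll T_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $\Omega$ be the set of sites within distance $L^{2d+6}$ of $Z_0$. Put $v=T^{\kappa_2}$ and $\tau=2v^{\alpha+4}$. Then $|\Omega|\le v$ and $R=v^{5(\alpha+4)}$.

\medskip\noindent\textbf{Step 1: moves are confined in space.}
We show that $\Omega_t\subset\Omega$ as long as $\Gamma\le\Gamma_*$. The union of the label sets of all moves has a broken boundary. By (F1) it has at most $|\Sigma|^2$ sites. By Lemma~\ref{lem:broken}(b), any other touched site lies in a pit that contains a broken site. So the number of touched sites is at most $|\Sigma|^2+|Z|+|\Sigma|\le L^{2d+5}$. By Lemma~\ref{lem:block}, a cluster that moves at time $t$ meets $\Omega_{t-}$. Thus each touched site is joined to $Z$ by a chain of touched sites with steps at most $\ell$. The claim follows.

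\medskip\noindent\textbf{Step 2: moves are confined in time.}
Until a move touches a site outside $\Omega$, the number of mobile clusters contained in $\Omega$ cannot increase. It is at most $v$. If it is positive, pick one of these clusters. Until it merges, becomes immobile or leaves $\Omega$, it performs a simple random walk at rate at least $v^{-\alpha}$. With conditional probability at least $1/2$, one of these three events occurs within a time $Cv^{\alpha+2}$. Together with Step 1 and Proposition~\ref{prop:crack}, this shows that w.h.p.\ $\Omega_t\subset\Omega$ for all $t$, and there is no move after time $\tau$.

Let $t_0=T$ if $Q(x,R)$ contains no $n$-bad site, and $t_0=R$ otherwise. In the first case $\dist(x,\Omega)>R/2$. In both cases no move touches $x$ after time $t_0$. This gives the statements about moves in (G3) and (G4).

\medskip\noindent\textbf{Step 3: the cluster at $x$ is large.}
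Let $t\in[2T,T_{n+1}]$ with $t\ge t_0/2$. Then no move touches $Q(x,t^\theta)\subset B$ during $(t/2,t]$. Indeed, either $t\ge2\tau$, or $t_0=T$ and $t^\theta\le(2\tau)^4\le R/2$. Apply Lemma~\ref{lem:age} at time $T_{n+1}$ and at the times $2^iT$ in this range. If $t_0=T$, use also that $x$ is $n$-good. We find that w.h.p.\ (G2) holds, and that for all $t\in[t_0,T_{n+1}]$ the cluster $\Cl$ at $x$, if there is one, satisfies $|\Cl|\ge(t/2)^\theta$.

\medskip\noindent\textbf{Step 4: the bounds on $\chi_x$.}
If this cluster meets $\Omega$, then $|\Cl|\ge\min(R/2,(R/2)^\theta)\ge v^3$. Whether or not it does, Lemma~\ref{lem:block} gives $w_e(\Cl)\ge|\Cl|^{1/2}/(8\ell_*)$ while it is mobile. On $[t_0,T_{n+1}]$ the process $\chi_x$ thus has jumps at most $C\ell_*T^{-\theta/2}$ and compensator at most
\[
 C\ell_*\int_T^\infty t^{-\theta(\alpha+1/2)}\,dt\le C\ell_*T^{-\theta/4}.
\]
By (F3), w.h.p.\ it increases by at most $1$ on this interval. Moreover, the cluster at $x$ rings at rate at most one, so w.h.p.\ $\chi_x(R)\le2R$ under the unconditioned law. This completes (G3) and (G4).

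\medskip
By Corollary~\ref{cor:rigid}, the assumption of rigidity costs a negligible probability. By Lemma~\ref{lem:speed}, w.h.p.\ the modified process agrees with $\A$ on $Q(x,L_{n+1})\times[0,T_{n+1}]$. By Proposition~\ref{prop:diam}, w.h.p.\ the clusters at and next to $x$ stay inside $Q(x,L_{n+1}/2)$ up to time $T_{n+1}$. So (G2)--(G4) hold for $\A$ as well.
\end{proof}

\section{Fixation and the growth exponent}\label{sec:end}

Let $q_n$ be the probability that the origin is $n$-bad.

\begin{proposition}\label{prop:q}
One can choose $T_0$ and then $p_0<1$ so that for all $p\ge p_0$, the probability $q_n$ is negligible in $T_n$.
\end{proposition}

\begin{proof}
Whether $x$ is $n$-bad depends only on the clusters that meet $Q(x,4L_n)$ up to time $T_n$, on their rings and on their blocking edges. By Proposition~\ref{prop:diam} and Lemma~\ref{lem:speed}, this event agrees with the corresponding event for $\A^{Q(x,10L_n)}$, up to a probability $\varepsilon_n$ that is negligible in $T_n$. The latter events are independent for sites at mutual distances larger than $30L_n$. If (G1) fails, then $Q(x,3L_{n+1})$ contains $J$ such sites that are $n$-bad. With Proposition~\ref{prop:step} we obtain
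\[
 q_{n+1}\le(7L_{n+1})^{dJ}(q_n+\varepsilon_n)^J+\varepsilon_n',
\]
where $\varepsilon_n'$ is negligible. Put $A_0=4d\kappa_1\gamma$, so that $L_{n+1}^d=T_n^{A_0/4}$, and recall that $J=4\gamma$. For every $A\ge A_0$ it follows that
\begin{equation}\label{eq:boot}
 q_n\le T_n^{-A}\quad\Longrightarrow\quad q_{n+1}\le T_{n+1}^{-2A}+\varepsilon_n'\le T_{n+1}^{-3A/2},
\end{equation}
once $T_n$ exceeds a threshold that depends only on $A,d,\alpha$.

To start the induction, first let $p=1$, so that there are no moves. By Lemma~\ref{lem:age}, w.h.p.\ the cluster at the origin has at least $T_0^\theta$ particles at time $T_0$. Take two adjacent lines of $Q(0,\ell)$, and $\ell$ pairwise non-adjacent sites on the first. Each of these sites receives its first bond at a total rate between $1$ and $2$. Until then, it rings towards the second line at rate $1/(2d)$. So the probability that no bond joins the two lines by time $T_0$ is at most $(1-\frac1{4d})^\ell+\ell\exp(-T_0)$, which is negligible. The same bounds hold for $\A^{Q(0,10L_0)}$. For general $p$ we get
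\[
 q_0\le(1-p)\,|Q(0,11L_0)|+\varepsilon_0'',
\]
with $\varepsilon_0''$ negligible in $T_0$.

Choose $T_0$ large and then $p_0$ close to $1$, so that $q_0\le T_0^{-A_0}$ for $p\ge p_0$. By \eqref{eq:boot}, $q_n\le T_n^{-A_0}$ for all $n$. Applying \eqref{eq:boot} repeatedly, for every $m$ we get $q_n\le T_n^{-(3/2)^mA_0}$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Suppose that for all $j\ge n$ the cube $Q(0,R_j)$ contains no $j$-bad site. Then by (G4) no move touches the origin after time $T_n$. This assumption fails with probability at most $\sum_{j\ge n}CR_j^dq_j$, which is negligible in $T_n$. Since $T_{n+1}=T_n^\gamma$, the tail bound follows.

So each finite box is eventually untouched. From then on bonds can only be added in the box, and there are finitely many of them. By Borel--Cantelli, for all large integers $m$ no move touches $Q(0,3m)$ after time $m$. A given particle lies in $Q(0,3m)$ at time $m$ for all large $m$, since it moves at rate at most one. Hence it eventually stops.
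\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $\zeta_t$ be the reciprocal of the size of the cluster that occupies the origin at time $t$, with $\zeta_t=0$ if the origin is vacant. Put $f(t)=\BE[\zeta_t]$. By mass transport, $f(t)$ is the density of clusters, the density of rings per unit time is $\BE[\zeta_t^{1+\alpha}]$, and $\BE[|\Cl_0(t)|^{-1}]=f(t)/p$.

Each ring is a move or reduces the number of clusters by one. The density of moves during $(t,2t]$ is at most the expected number of marks at the origin in this interval, on the event that a move touches the origin after time $t$. By Theorem~\ref{thm:fix} and Cauchy--Schwarz, this is at most $Ct^{-1/\alpha}$. Since $f$ is non-increasing, Jensen's inequality gives
\[
 f(t)-f(2t)\ge tf(2t)^{1+\alpha}-Ct^{-1/\alpha},\qquad t\ge1 .
\]
For $g(t)=t^{1/\alpha}f(t)$ this implies $g(2t)^{1+\alpha}\le C(g(t)+1)$. Hence $g$ is bounded, and the first statement follows from Markov's inequality. By Borel--Cantelli along the times $2^i$, and since $|\Cl_0(t)|$ is non-decreasing, the limit inferior is at least $1/\alpha$.

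For the converse, note that $f(t)$ is also the density of roots, and $f(t)\to0$. So almost surely no particle remains a root forever. The root of $\Cl_0(t)$ changes only when $\Cl_0(t)$ itself rings. Therefore it rings infinitely often, and so
\[
 \int_0^\infty|\Cl_0(t)|^{-\alpha}\,dt=\infty\qquad\text{almost surely.}
\]
This is impossible if the limit inferior exceeds $1/\alpha$.
\end{proof}

\end{document}
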